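\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathscr W}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Rare events for Cantor target sets]{Rare events for Cantor target sets: expanding maps and circle rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the visits of orbits to shrinking neighbourhoods of the ternary Cantor set. For piecewise expanding maps with exponential decay of correlations, possibly nonlinear and with infinitely many branches, we show that the Extremal Index always exists and we compute it. For circle rotations, we prove that the visits are asymptotically Poisson for every rotation number outside a set of Hausdorff dimension less than one. This is the law conjectured by Mantica and Perotti. It does not hold for all irrational rotations: it fails on a set of dimension greater than $1/2$, and for an explicit badly approximable number.
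\end{abstract}
\maketitle

\section{Introduction}

The theory of rare events for dynamical systems describes how long an orbit takes to enter a target of small measure or, equivalently, how the maxima of an observable grow along the orbit; see \cite{LFFF16}. For chaotic systems the rescaled entrance time is usually exponential. Its parameter, the Extremal Index (EI), is less than $1$ when the visits come in clusters. If the targets shrink to a point, clusters are caused by periodicity \cite{FFT12}.

Mantica and Perotti \cite{MP16} proposed to let the targets shrink to the ternary Cantor set $\C$. On numerical evidence, they conjectured an exponential law with EI equal to $1$ for asymmetric tent maps and also for irrational rotations. The second prediction is surprising. Rotations do not mix, and their visits to shrinking intervals are not Poisson (see \cite{CF96,DF}).

The first proofs are due to Freitas, Freitas, Rodrigues and Soares \cite{FFRS}. For the maps $mx \bmod 1$, $m\ge2$, they showed that the EI is $1-(2/3)^k$ if $m=3^k$, and $1$ otherwise. They also gave a criterion for Cantor sets invariant under the dynamics. Their computation rests on box dimension estimates for $\C\cap T^{-q}\C$, and they examined nonlinear maps, the Gauss map and rotations by simulation only. Later work treats products of Cantor sets \cite{FFS21} and functional limit theorems for invariant Cantor sets \cite{CFFT}. There are also general compound Poisson theorems for null sets \cite{HV,Y,H25}, which require mixing and leave the cluster parameters to be determined. We know of no earlier result for rotations.

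Our first result, Theorem~\ref{thm:expanding}, extends the two theorems of \cite{FFRS} on $\C$ to general piecewise expanding maps. The EI is given by an explicit integral, with respect to the natural measure on $\C$, over the points that return to $\C$. No dimension estimate is needed. We use instead a blow-up argument of the kind found in \cite{EKM10,FHR14,JLLW}.

Our main result, Theorem~\ref{thm:rotation}, proves the conjecture for all rotation numbers outside a set of Hausdorff dimension less than $1$. The rotation number is fixed and only the initial point is random. Theorem~\ref{thm:exceptional} shows that an exceptional set of positive dimension cannot be avoided, and that even bad approximability does not imply the law.

For rotations, the ternary digits take over the role of mixing. Adding $\pm2\cdot3^{-i}$ to the initial point preserves some visits and destroys others, according to their $i$-th digits. With these moves we show that estimates on two and on four visits force the digits of any number of visits to be asymptotically independent. This leads to an equation for the Laplace functional that only the Poisson process satisfies. Three standard ideas enter: a variance estimate as in the metric theory of pair correlations \cite{RS98}, the Cauchy--Schwarz argument for quasi-random graphs \cite{CGW89}, and the characterisation of the Poisson process by thinning, which goes back to R\'enyi \cite{R56}.

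Section~\ref{sec:laws} sets up the framework and Section~\ref{sec:results} states the results. Expanding maps are treated in Section~\ref{sec:expanding}, typical rotations in Section~\ref{sec:rotation} and exceptional rotations in Section~\ref{sec:exceptional}. Sections~\ref{sec:rotation} and~\ref{sec:exceptional} do not use Section~\ref{sec:expanding}.

\section{Laws of rare events}\label{sec:laws}

Let $T:[0,1]\to[0,1]$ preserve a probability measure $\mu$. For a target $U$, put
\[
\W_w(U)=\bigcap_{j=0}^{w-1}T^{-j}U^c,\qquad \A_q(U)=U\cap\bigcap_{j=1}^{q}T^{-j}U^c .
\]
If $U=\{\varphi>u\}$ for an observable $\varphi$, then $\W_w(U)$ is the event $\max_{j<w}\varphi\circ T^j\le u$.

\begin{definition}
A sequence of targets $U_n$, with $0<\mu(U_n)\to0$, has \emph{Extremal Index} $\theta$ if $\mu(\W_{w_n}(U_n))\to\e^{-\theta\tau}$ whenever $w_n\mu(U_n)\to\tau>0$.
\end{definition}

\subsection{Systems with loss of memory}
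We say that $(T,\mu)$ has \emph{exponential decay of correlations} if there are $C>0$ and $0<r<1$ such that
\begin{equation}\label{eq:DC}
\Big|\int\phi\cdot\psi\circ T^j\,d\mu-\int\phi\,d\mu\int\psi\,d\mu\Big|\le Cr^j\|\phi\|_{BV}\|\psi\|_{L^1(\mu)}
\end{equation}
for all $j\ge0$, all $\phi$ of bounded variation and all $\psi\in L^1(\mu)$. The following version of O'Brien's formula \cite{O87} is suited to maps with infinitely many branches.

\begin{proposition}\label{prop:criterion}
Assume \eqref{eq:DC} and the following.
\begin{enumerate}
\item $\mu(U_n)\asymp(2/3)^n$, and $U_n\subset V_m$ for $m\le n$, where $V_m$ is a union of at most $2^m$ intervals and $\mu(V_m)=O((2/3)^m)$.
\item For every $q$, the limit $\theta_q=\lim_n\mu(\A_q(U_n))/\mu(U_n)$ exists.
\item For every $q$ and $\varepsilon>0$ there are unions $A_n$ of $O(2^n)$ intervals such that $\mu(A_n\triangle\A_q(U_n))\le\varepsilon\mu(U_n)$ for large $n$.
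\end{enumerate}
Then $(U_n)$ has EI equal to $\lim_q\theta_q$.
\end{proposition}

\begin{proof}
Write $U=U_n$, $p=\mu(U)$ and $g=n^2$. Choose $\eta>0$ with $2^\eta r<1$. For $m=\min\{n,\lfloor\eta j\rfloor\}$, \eqref{eq:DC} gives
\[
\mu(U\cap T^{-j}U)\le\mu(V_m\cap T^{-j}U)=O\big((2/3)^m+2^mr^j\big)\,p .
\]
Hence there are $C'>0$ and $\lambda<1$, independent of $q$, such that
\begin{equation}\label{eq:short}
\sum_{q<j<g}\mu(U\cap T^{-j}U)\le(C'\lambda^q+o(1))\,p .
\end{equation}
Let $a_k=\mu(\W_k(U))$, so that $a_k-a_{k+1}=\mu(U\cap T^{-1}\W_k(U))$. For $k\ge g$, we may replace the last set by $\A_q(U)\cap T^{-g}\W_{k+1-g}(U)$, with an error bounded by \eqref{eq:short}. Now replace $\A_q(U)$ by $A_n$ and apply \eqref{eq:DC}. Since $2^nr^g=o(p)$ and $|a_{k+1-g}-a_k|\le gp\to0$, we obtain
\[
|a_{k+1}-(1-\theta_qp)a_k|\le(C'\lambda^q+2\varepsilon+o(1))\,p
\]
uniformly in $k\ge g$. As $a_g\to1$, it follows that $\limsup_n|a_{w_n}-\e^{-\theta_q\tau}|\le\tau(C'\lambda^q+2\varepsilon)$. Let $\varepsilon\to0$ and $q\to\infty$, noting that $\theta_q$ is non-increasing.
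\end{proof}

\section{Observables maximised on the ternary Cantor set}\label{sec:results}

Let $\C_n$ be the $n$-th stage of the construction of $\C$, made of $2^n$ intervals of length $3^{-n}$. Let $\nu$ be the probability measure on $\C$ giving mass $2^{-n}$ to each of them, and put $d_0=\log2/\log3$. We write $|\cdot|$ for Lebesgue measure. Our targets are
\begin{equation}\label{eq:targets}
U_n=\{x\in[0,1]:\dist(x,\C_n)\le\rho_n3^{-n}\},\qquad \rho_n\in[0,1/2]\ \text{arbitrary}.
\end{equation}
For $\rho_n=0$, these are the sets $\{\varphi>n\}$ for the Cantor ladder $\varphi$ of \cite{MP16,FFRS}, which equals $n$ on $\C_{n-1}\setminus\C_n$. For $\rho_n\in[1/6,1/2]$, the set $U_n$ is the $\rho_n3^{-n}$-neighbourhood of $\C$, and every small radius has this form. So \eqref{eq:targets} also covers the observable $-\log\dist(x,\C)$ of \cite{MP16}.

Call $T$ \emph{piecewise expanding} if all but countably many points of $[0,1]$ are covered by disjoint open intervals on which $T$ is $C^1$ with $|T'|>1$.

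\begin{theorem}\label{thm:expanding}
Let $T$ be piecewise expanding. Let $\mu$ be an invariant probability measure satisfying \eqref{eq:DC}, with a density $h$ of bounded variation such that $\int h\,d\nu>0$. Put $R(x)=\inf\{j\ge1:T^jx\in\C\}$. Then the targets \eqref{eq:targets} have EI
\begin{equation}\label{eq:EI}
\theta=1-\frac1{\int h\,d\nu}\int_{\{R<\infty\}}\big|(T^{R(x)})'(x)\big|^{d_0-1}h(x)\,d\nu(x).
\end{equation}
For $\nu$-a.e.\ $x$ with $R(x)<\infty$, the number $|(T^{R(x)})'(x)|$ is a power of $3$. In particular $\theta\ge1/3$. If $h>0$, then $\theta=1$ if and only if $\nu(T^{-q}\C)=0$ for every $q\ge1$.
\end{theorem}

We turn to the rotations $x\mapsto x+\alpha$ of $\T=\mathbb R/\mathbb Z$, with Lebesgue measure. We write $\{t\}$ for the fractional part of $t$ and $\|t\|$ for its distance to $\mathbb Z$.

\begin{theorem}\label{thm:rotation}
There is a set $\mathcal E\subset\T$ with $\dim_H\mathcal E<1$ such that the following hold for every $\alpha\notin\mathcal E$, when $x$ is uniformly distributed on $\T$.
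\begin{enumerate}
\item The point process $\big\{\big((2/3)^nj,\ \{3^n(x+j\alpha)\}\big):j\ge0,\ x+j\alpha\in\C_n\big\}$ converges in distribution to the Poisson process of unit intensity on $[0,\infty)\times[0,1)$.
\item If $w_n|U_n|\to\tau>0$, then $\#\{0\le j<w_n:x+j\alpha\in U_n\}$ converges in distribution to the Poisson law of mean $\tau$. In particular, the EI is $1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:exceptional}
Let $\kappa_0=\log3/\log(3/2)$. Assume that one of the following holds.
\begin{enumerate}
\item For some $\kappa>\kappa_0$, we have $\|q\alpha\|<q^{-\kappa}$ for infinitely many $q\in\mathbb N$.
\item $\alpha=2\sum_{k\ge0}3^{-2^k}$.
\end{enumerate}
Then $\limsup_n|\W_{w_n}(\C_n)|=1$ for $w_n=\lfloor\tau(3/2)^n\rfloor$ and every $\tau>0$.
\end{theorem}

By the Jarn\'ik--Besicovitch theorem \cite[Theorem~10.3]{F03}, the numbers in (1) form a set of dimension $2/(1+\kappa_0)=0.539\ldots$, and they include all Liouville numbers. The number in (2) is badly approximable, since $\sum_k3^{-2^k}$ has bounded partial quotients \cite{S79}. We do not determine the exact dimension of the exceptional set. Nor can we decide whether a particular number, such as the value $\pi/3$ simulated in \cite{FFRS}, belongs to it.

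\section{The Extremal Index of an expanding map}\label{sec:expanding}

\subsection{Local rigidity of the Cantor set}
For $x\in\C$, let $I_n(x)$ be the component of $\C_n$ containing $x$. Call $x$ a \emph{density point} of a set $B$ if $2^n\nu(B\cap I_n(x))\to1$. By martingale convergence, $\nu$-almost every point of $B$ is one.

\begin{lemma}\label{lem:rigid}
Let $f$ be $C^1$ near $x\in\C$, with $|f'(x)|>1$, and let $x$ be a density point of $f^{-1}\C$. Then $|f'(x)|=3^k$ for some integer $k\ge1$. Moreover, the endpoints of $f(I_n(x))$ are within $o(3^{-n})$ of those of a component $I_n'$ of $\C_{n-k}$.
\end{lemma}

\begin{proof}
Let $a=|f'(x)|$. The compact set $F_n=I_n(x)\cap\C\cap f^{-1}\C$ is $o(3^{-n})$-dense in $I_n(x)\cap\C$. So $f(F_n)$ has diameter $(a+o(1))3^{-n}$, and its largest gap has length $(a/3+o(1))3^{-n}$. Let $I_n'$ be the smallest interval of the construction of $\C$ that contains $f(F_n)$. Then $|I'_n|$ is at least the diameter of $f(F_n)$. Also, $f(F_n)$ meets both outer thirds of $I'_n$, so it has a gap of length at least $|I_n'|/3$. Hence $3^n|I_n'|\to a$, and both claims follow.
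\end{proof}

\subsection{Computation of the EI}
\begin{proof}[Proof of Theorem~\ref{thm:expanding}]
Let $J_n(x)$ be $I_n(x)$ enlarged by $\rho_n3^{-n}$ on each side. These $2^n$ intervals have disjoint interiors, and their union meets $[0,1]$ in $U_n$. With $\lambda_n=(1+2\rho_n)(2/3)^n$ we therefore have, for every Borel set $B$,
\begin{equation}\label{eq:disint}
\frac{\mu(U_n\cap B)}{\lambda_n}=\int\frac{\mu(J_n(x)\cap B)}{|J_n(x)|}\,d\nu(x).
\end{equation}
The integrand is at most $\sup h$. For $\nu$-a.e.\ $x$, the density $h$ is continuous at $x$, every $T^j$ is $C^1$ near $x$, and $x$ is a density point of each set $T^{-j}\C$ that contains it. In particular, $\mu(U_n)/\lambda_n\to\int h\,d\nu$.

Fix such an $x$ and $j\ge1$. If $T^jx\notin\C$, then $J_n(x)\cap T^{-j}U_n$ is empty for large $n$. If $T^jx\in\C$, Lemma~\ref{lem:rigid} gives $|(T^j)'(x)|=3^k$. It also shows that, on $J_n(x)$, the map $T^j$ is within $o(3^{-n})$ of an affine map taking $I_n(x)$ onto $I_n'$. The rest of $\C_n$ is at distance at least $3^{k-n}$ from $I'_n$, so it plays no part. Hence, up to measure $o(3^{-n})$, the set $J_n(x)\cap T^{-j}U_n$ is the $\rho_n3^{-n-k}$-neighbourhood of $\C_{n+k}\cap I_n(x)$. This neighbourhood fills a proportion $(2/3)^k=|(T^j)'(x)|^{d_0-1}$ of $J_n(x)$.

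These neighbourhoods decrease as $k$ grows, and $k$ grows with $j$. So only the first return contributes to their union. Applying \eqref{eq:disint} to $B=\bigcup_{j=1}^qT^{-j}U_n$, dominated convergence gives
\[
\theta_q=1-\frac1{\int h\,d\nu}\int_{\{R\le q\}}\big|(T^{R})'\big|^{d_0-1}h\,d\nu .
\]

It remains to check conditions (1) and (3) of Proposition~\ref{prop:criterion}. For (1), let $V_m$ be the $3^{-m}/2$-neighbourhood of $\C_m$. For (3), choose a finite union $V$ of open intervals, on each of which $T,\dots,T^q$ are continuous and monotone, with $\nu(V^c)$ as small as we please. Then $A_n=\A_q(U_n)\cap V$ is a union of $O(2^n)$ intervals. By \eqref{eq:disint}, $\limsup_n\mu(U_n\setminus V)/\lambda_n\le\nu(V^c)\sup h$.
\end{proof}

\subsection{Applications}
The following maps have full branches and satisfy \eqref{eq:DC}, with a density of bounded variation that is bounded away from zero \cite{R83,BG97}.

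For $mx\bmod1$, the derivative $m^q$ is a power of $3$ only when $m=3^k$, and then $R=1$. So \eqref{eq:EI} gives the values of \cite[Theorems~3.2 and~3.3]{FFRS}.

For the Gauss map, and for the map with two convex quadratic branches in \cite[Section~6]{FFRS}, the function $|(T^q)'|$ is strictly monotone on each branch of $T^q$. It is thus a power of $3$ at only countably many points, and $\theta=1$, as the simulations there suggested.

For the tent map of \cite{MP16}, with slopes $1/p$ and $-1/(1-p)$, we get $\theta=1$ unless $p^i(1-p)^j=3^{-k}$ for some integers $i,j\ge0$ and $k\ge1$. So the conjectured value is correct for all but countably many $p$. It is not correct for $p=1/3$, where \eqref{eq:EI} gives $\theta=2/3$.

\section{The absence of clustering for typical rotations}\label{sec:rotation}

\subsection{Preliminaries on digits}
We identify $\T$ with $[0,1)$ and discard finitely many endpoints, so that $\C_n$ is the set of $y$ whose first $n$ ternary digits lie in $\{0,2\}$. Put
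\[
N=(3/2)^n=|\C_n|^{-1},\qquad W=\lfloor nN\rfloor,\qquad b_i=2\cdot3^{-i}\quad(1\le i\le n).
\]
The \emph{sign vector} $\sigma(y)\in\{\pm1\}^n$ of $y\in\C_n$ has $\sigma_i(y)=1$ if the $i$-th digit is $2$, and $\sigma_i(y)=-1$ if it is $0$. Vectors are multiplied coordinatewise, and $\langle\xi,\xi'\rangle=\frac1n\sum_i\xi_i\xi_i'$. We use two elementary facts.

\smallskip
(F1) If $y\in\C_n$ and $\sigma_i(y)=s$, then $y-sb_i$ lies in $\C_n$ and differs from $y$ in the $i$-th digit only. On the other hand, the last digit $1$ among the first $n$ digits of $y+sb_i$ is in position $i$.

\smallskip
(F2) Call $\Delta=\sigma(y)-\sigma(y')\in\{0,\pm2\}^n$ the \emph{word} of $y,y'\in\C_n$. Then
\[
\Big\|3^k(y-y')-\sum_{k<i\le m}\Delta_i3^{k-i}\Big\|<3^{k-m}\qquad(0\le k<m\le n).
\]
The numbers $\sum_i\Delta_i3^{-i}$ are distinct multiples of $2\cdot3^{-n}$ in $(-1,1)$, so each value of $y-y'\in\T$ is compatible with at most two words. A word with $z$ zeros confines $y'$ to a set of measure $2^z3^{-n}$.

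\smallskip
Let $\gamma(t)=|\C_n\cap(\C_n-t)|$. Then $\int\gamma=N^{-2}$ and, by (F2),
\begin{equation}\label{eq:energy}
\int\gamma^2\le2\sum_\Delta\big(2^{z(\Delta)}3^{-n}\big)^2\cdot2\cdot3^{-n}=4(2/9)^n .
\end{equation}

For $1\le\ell\le n$, let $\mathcal I_\ell$ be the set of $i\le n$ lying in one of the blocks $(2k\ell,(2k+1)\ell]$, $k\ge0$. Thus $\mathcal I_n=\{1,\dots,n\}$. A pair $y,y'\in\C_n$ is \emph{typical} if
\[
\Big|\sum_{i\in\mathcal I_\ell}\sigma_i(y)\sigma_i(y')\Big|\le n^{3/4}\qquad\text{for all }\ell .
\]
Let $\gamma^*(t)\le\gamma(t)$ be the measure of the set of $y\in\C_n\cap(\C_n-t)$ for which $y,y+t$ is not typical. By Hoeffding's inequality, $\int\gamma^*\le2n\e^{-\sqrt n/2}N^{-2}$.

Let $\mathcal U_r$ be the set of sums of at most $r$ numbers $\pm b_i$, so that $\#\mathcal U_r\le(2n+1)^r$. A \emph{visit} of $x$ with \emph{shift} $u$ is a time $0\le j<W$ such that $y=x+j\alpha-u\in\C_n$. We call $y$ the \emph{point} of the visit.

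\subsection{Good rotation numbers}
The following three sets depend on $n$ and on constants $\varepsilon_0,\delta\in(0,1)$ and $H\in\mathbb N$, to be chosen. The height of a reduced fraction $p'/p$ is $\max\{|p|,|p'|\}$.
\begin{itemize}
\item $\mathcal P(\alpha)$ is the set of $x$ having two visits at different times, with shifts in $\mathcal U_3$, whose points are not a typical pair.
\item $\mathcal Q(\alpha)$ is the set of $x$ having four visits, with shifts in $\mathcal U_3$, times $j_k$ and points $y_k$, such that: the pair $y_1,y_2$ is typical; the vectors $\sigma(y_1)\sigma(y_2)$ and $\sigma(y_3)\sigma(y_4)$ differ in at most $\varepsilon_0n$ places; and $j_1\ne j_2$, $j_3\ne j_4$, with $(j_3-j_4)/(j_1-j_2)$ of height greater than $H$.
\item $\mathcal K$ is the set of integers $k$, with $0<|k|\le n3^n$, such that $\|kb_i\|\ge1/6$ for at most $\delta n$ indices $i$.
\end{itemize}

\begin{definition}
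The number $\alpha$ is \emph{good} if, for all large $n$,
\begin{align*}
&\text{(G1)}\quad N\sum_{1\le d\le N}\gamma(d\alpha)\le2, &&\text{(G2)}\quad|\mathcal P(\alpha)|\le1/n,\\
&\text{(G3)}\quad|\mathcal Q(\alpha)|\le1/n, &&\text{(G4)}\quad\|k\alpha\|\ge N^{-1/2}\ \text{ for all }k\in\mathcal K .
\end{align*}
\end{definition}

\begin{proposition}\label{prop:good}
For suitable $\varepsilon_0,\delta,H$, the set $\mathcal E$ of numbers that are not good has Hausdorff dimension less than $1$.
\end{proposition}

\begin{proof}
We show that, outside a set of $\alpha$ of measure $O(\e^{-cn})$ with $c>0$, the four conditions hold at level $n$ with the better bounds $3/2$, $1/(2n)$, $1/(2n)$ and $2N^{-1/2}$.

This suffices. Indeed, the four left-hand sides are Lipschitz in $\alpha$ with constant $O(n^2(27/4)^n)$. For (G1), this is because $\gamma$ is $2^{n+1}$-Lipschitz. For (G2) and (G3), membership depends only on the first $n$ digits of the points $x+j\alpha$, $j<W$, and moving $\alpha$ by $t$ changes these digits on a set of $x$ of measure at most $W^23^n|t|$. So if $\alpha$ fails one of the conditions at a large level $n$, every number within $10^{-n}$ of it fails the better bound. Such $\alpha$ are thus covered by $O(\e^{-cn}10^n)$ intervals of length $10^{-n}$, and $\dim_H\mathcal E\le1-c/\log10$.

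\smallskip
\emph{Step 1: pairs.} Let $\psi$ be $\gamma$ or $\gamma^*$. It is a sum of at most $4^n$ functions $t\mapsto|I\cap(I'-t)|$, with $I,I'$ intervals, so $|\hat\psi(k)|\le4^n/k^2$. Let $L\le W$ and $v\in\T$. By Cauchy--Schwarz and the divisor bound, for every small $\varepsilon>0$,
\[
\Var_\alpha\sum_{d=1}^L\psi(d\alpha+v)\le\sum_{m\ne0}\Big(\sum_{dk=m,\ 1\le d\le L}|\hat\psi(k)|\Big)^2\le C_\varepsilon W^{1+\varepsilon}\sum_{k\ne0}|k|^\varepsilon|\hat\psi(k)|^2 .
\]
Split the last sum at $|k|=10^n$ and use \eqref{eq:energy}. The variance is then at most $\e^{o(n)}N(2/9)^n=\e^{o(n)}3^{-n}$. By Chebyshev's inequality, $W\sum_{d\le L}\psi(d\alpha+v)$ is within $0.9^n$ of its mean outside a set of measure $\e^{o(n)}(0.75/0.81)^n$.

This deals with (G1), whose left-hand side has mean at most $1$. It also deals with (G2), because
\[
|\mathcal P(\alpha)|\le W\sum_{u,u'\in\mathcal U_3}\sum_{d=1}^W\gamma^*(d\alpha+u-u')
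\]
and the right-hand side has mean $O(n^9\e^{-\sqrt n/2})$.

\smallskip
\emph{Step 2: quadruples.} Fix the four shifts and the differences $d=j_1-j_2$ and $d'=j_3-j_4$. Write $(d,d')=g(p,p')$, with $g\ge1$ and $p,p'$ coprime, so that $P=\max\{|p|,|p'|\}>H$. Define $\ell$ by $3^{\ell-1}<8P\le3^\ell$ and put $m_\ell=\#\mathcal I_\ell$. Since $P\le W$, we have $\ell\le0.37n$ for large $n$.

For fixed $\alpha$, the difference $y_1-y_2$ is determined, and a typical pair has a word with at most $n/2+n^{3/4}$ zeros. By (F2), the $x$ that have a quadruple with the given data form a set of measure at most
\begin{equation}\label{eq:xmeasure}
2W\,2^{n/2+n^{3/4}}3^{-n}=\e^{o(n)}2^{-n/2}.
\end{equation}
Let $G$ be the set of $\alpha$ for which there is such an $x$. We claim that
\begin{equation}\label{eq:ameasure}
|G|\le\e^{n/500+o(n)}(4/9)^{m_\ell}.
\end{equation}

Restrict the words of $y_1,y_2$ and of $y_3,y_4$ to $\mathcal I_\ell$. There are at most $2^{m_\ell}$ choices for the support of the first, and this support has at most $m_\ell/2+n^{3/4}$ elements. The support of the second differs from it in at most $\varepsilon_0n$ places. Counting signs as well, there are at most
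\[
4^{m_\ell}\e^{o(n)}\,2^{\varepsilon_0n}\sum_{s\le\varepsilon_0n}\binom ns\le4^{m_\ell}\e^{n/1000+o(n)}
\]
possible pairs of restrictions, once $\varepsilon_0$ is fixed small enough.

Fix the two restrictions and let $\beta=g\alpha$, which is uniformly distributed. Consider a block $(k,k+\ell']$ of $\mathcal I_\ell$. Here $2\ell$ divides $k$, and $\ell'=\ell$ except possibly for the last block. By (F2), the point $(p3^k\beta,p'3^k\beta)$ lies in one of $9^{\ell-\ell'}$ prescribed squares of side $2\cdot3^{-\ell}$ in $\T^2$.

Suppose that two values of $3^k\beta$, with difference $t$, give points in the same square. Then $pt$ and $p't$ are within $2\cdot3^{-\ell}$ of integers $r$ and $r'$, and $|p'r-pr'|\le4P3^{-\ell}<1$. So $(r,r')$ is an integer multiple of $(p,p')$, and $\|t\|\le2\cdot3^{-\ell}/P\le48\cdot9^{-\ell}$. Hence each square allows at most $100$ of the $9^\ell$ possible values for the digits $k+1,\dots,k+2\ell$ of $\beta$.

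These ranges of digits are disjoint for different blocks. The admissible $\beta$ therefore have measure at most $100^{n/(2\ell)+1}9^{-m_\ell}$. We fix $H$ so large that $100^{1/(2\ell)}\le\e^{1/1000}$ whenever $3^\ell\ge8H$. This proves \eqref{eq:ameasure}.

For given $\ell$ there are at most $\sum_{P\le3^\ell/8}8P\cdot W/P\le W3^\ell$ pairs $(d,d')$. Combining this with \eqref{eq:xmeasure} and \eqref{eq:ameasure},
\[
\int|\mathcal Q(\alpha)|\,d\alpha\le\e^{n/500+o(n)}\max_{\ell\le0.37n}N\,3^\ell\,(4/9)^{m_\ell}\,2^{-n/2}.
\]
If $\ell\le0.3n$, we use $m_\ell\ge n/2$, and the term is at most $(3^{0.3}2^{-1/2})^n\le\e^{-0.016n}$. If $0.3n<\ell\le0.37n$, then $m_\ell\ge\min\{2\ell,n-\ell\}\ge0.6n$, and the term is at most
\[
\big(\tfrac32\cdot3^{0.37}(4/9)^{0.6}2^{-1/2}\big)^n\le\e^{-0.02n}.
\]
So the integral is $O(\e^{-n/100})$, and Markov's inequality deals with (G3).

\smallskip
\emph{Step 3: frequencies.} Write $2k\equiv\sum_{i=1}^nc_i3^{i-1}\pmod{3^n}$ with $c_i\in\{0,\pm1\}$. If $c_i\ne0$, then $\|kb_i\|\ge1/6$. Hence $\#\mathcal K\le(2n+1)\sum_{s\le\delta n}\binom ns2^s\le N^{1/4}$ for large $n$, once $\delta$ is fixed small enough. The better form of (G4) thus fails on a set of measure at most $4N^{-1/4}$.
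\end{proof}

\subsection{From two and four visits to any number of visits}
From now on we fix a good $\alpha$ and $\tau>0$. A visit is \emph{early} if $j<\tau N$. The mean number of early visits with a given shift is at most $\tau+1$.

\begin{lemma}\label{lem:digits}
Fix $K\ge1$ and $\varepsilon>0$. For $u_1,\dots,u_K\in\mathcal U_2$ and $\xi\in[-1,1]^n$, let $E$ be the set of $x$ having early visits at $K$ distinct times, with shifts $u_1,\dots,u_K$, whose points satisfy
\begin{equation}\label{eq:bias}
\big|\langle\xi,\sigma(y_1)\cdots\sigma(y_K)\rangle\big|>\varepsilon .
\end{equation}
Then $|E|\to0$, uniformly in the shifts and in $\xi$.
\end{lemma}

\begin{proof}
For $K=1$, Hoeffding's inequality gives $|E|\le2(\tau+1)\e^{-\varepsilon^2n/2}$. Let $K\ge2$, assume the lemma for smaller values, and put $\eta=2^{-K-2}\varepsilon_0$. After removing from $E$ a set of measure $o(1)$, we may assume that every tuple in question satisfies $|\langle\mathbf1,\prod_{k\in F}\sigma(y_k)\rangle|\le\eta$ for all non-empty $F\subsetneq\{1,\dots,K\}$.

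Choose one tuple for each $x\in E$, and let $c=\langle\mathbf1,\sigma(y_1)\cdots\sigma(y_K)\rangle$. Expanding $\prod_k(1+s_k\sigma_i(y_k))/2$, we see that the column $(\sigma_i(y_k))_{k}$ equals a given $s\in\{\pm1\}^K$ for a proportion of indices $i$ that is at least
\[
2^{-K}(1+c\,s_1\cdots s_K)-\eta .
\]
Let $E_1$ be the part of $E$ where $c\le1-\varepsilon_0/2$, and let $E_2$ be the rest. For $r\in\{1,2\}$, let $G_i$ be the set of $x\in E_r$ whose $i$-th column consists of $K-r$ signs $+1$ followed by $r$ signs $-1$. In both cases, each $x\in E_r$ lies in at least $\eta n$ of the sets $G_i$.

Fix $M\in\mathbb N$. Let $\Omega$ be the set of $x'\notin\mathcal P(\alpha)\cup\mathcal Q(\alpha)$ having at most $M$ early visits with each of the shifts $u_1,\dots,u_K$. Then $|\Omega^c|\le2/n+K(\tau+1)/M$. We claim that each $x'\in\Omega$ lies in at most $L$ of the sets $G_i-b_i$, with $L$ independent of $n$. This gives
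\[
\eta n|E_r|\le\sum_i|G_i-b_i|\le L+n|\Omega^c| ,
\]
and the lemma follows on letting $n\to\infty$ and then $M\to\infty$.

To prove the claim, let $x'=x-b_i$ with $x\in G_i$, and let $j_1,\dots,j_K$ be the times chosen for $x$. By (F1), $j_1,\dots,j_{K-r}$ are visits of $x'$ with the same shifts as before. So there are at most $M^K$ possibilities for these times, and it suffices to bound the number of indices $i$ for each one. Fix it, and let $\chi$ be the product of the sign vectors of these $K-r$ visits of $x'$. The vector $\chi$ does not depend on $i$, and it differs from $\sigma(y_1)\cdots\sigma(y_{K-r})$ in at most one place.

For $k>K-r$, the time $j_k$ is a visit of $x'$ with shift $u_k-b_i\in\mathcal U_3$ and point $y_k$. Moreover, $x'+j_k\alpha-u_k=y_k-b_i$, and by (F1) this number determines $i$. So, for each such $k$, different indices $i$ give different times $j_k$.

\emph{Case $r=1$.} Each index $i$ gives a vector $\sigma(y_K)$ with $|\langle\xi\chi,\sigma(y_K)\rangle|\ge\varepsilon/2$. Since $x'\notin\mathcal P(\alpha)$, the inner products between these vectors are at most $n^{-1/4}$ in modulus. If there are $L'$ of them, we add them with suitable signs and apply Cauchy--Schwarz to get $(L'\varepsilon/2)^2\le L'+L'^2n^{-1/4}$. So $L'\le8/\varepsilon^2$ for large $n$.

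\emph{Case $r=2$.} Each index $i$ gives a pair of visits for which $\sigma(y_{K-1})\sigma(y_K)$ differs from $\chi$ in at most $\varepsilon_0n/4+1$ places. Any two of these products thus differ in at most $\varepsilon_0n$ places. Each pair shares a time with at most two others, so we can keep a third of the pairs and have all times distinct.

Since $x'\notin\mathcal P(\alpha)\cup\mathcal Q(\alpha)$, the ratio of any two of the differences $j_{K-1}-j_K$ has height at most $H$. So these differences take at most $(2H+1)^2$ values. Each value determines $y_{K-1}-y_K=(j_{K-1}-j_K)\alpha-u_{K-1}+u_K$, and hence allows at most two words.

Finally, two of the pairs kept, say $y,y'$ and $\tilde y,\tilde y'$, cannot have the same word. Otherwise, taking the inner product of $\sigma(y)=\sigma(y')+\sigma(\tilde y)-\sigma(\tilde y')$ with $\sigma(y)$ would give $1\le3n^{-1/4}$. So there are at most $6(2H+1)^2$ indices $i$.
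\end{proof}

We use the lemma in the following form. A \emph{piece} is a Borel subset of $\C_n+u$, together with its shift $u\in\mathcal U_2$. Given at most four disjoint pieces, let $V(x)$ be the set of times $j<\tau N$ for which $x+j\alpha$ lies in one of them. Each such time is a visit with a well-defined sign vector. The $l$-th entries of these vectors form the \emph{column} $\mathbf s_l(x)\in\{\pm1\}^{V(x)}$.

\begin{corollary}\label{cor:columns}
Let $F_x:\{\pm1\}^{V(x)}\to[-1,1]$ depend measurably on $x$, let $\bar F_x$ be its average over $\{\pm1\}^{V(x)}$, and let $\xi\in[-1,1]^n$. Then, uniformly in the pieces, in $F$ and in $\xi$,
\[
\int\Big|\frac1n\sum_{l=1}^n\xi_l\big(F_x(\mathbf s_l(x))-\bar F_x\big)\Big|\,dx\to0 .
\]
\end{corollary}

\begin{proof}
Outside a set of measure $4(\tau+1)/K$ we have $\#V(x)\le K$. There, $F_x-\bar F_x$ is a combination of fewer than $2^K$ non-empty products of coordinates, with coefficients in $[-1,1]$. By Lemma~\ref{lem:digits}, outside a set of measure $o(1)$ each product contributes at most $\varepsilon$. Let $n\to\infty$, then $\varepsilon\to0$, then $K\to\infty$.
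\end{proof}

\subsection{From digit estimates to the Poisson law}
The next lemma says that a function which is almost invariant under the rotation, and under most of the translations $b_l$, is almost constant.

\begin{lemma}\label{lem:ergodic}
Let $Q\in L^2(\T)$ and $\omega(t)=\int|Q(x+t)-Q(x)|^2dx$. Assume that $\omega(t)\le C3^n|t|$ for all real $t$ and $\omega(m\alpha)\le Cm/N$ for all $m\in\mathbb N$. Then, for large $n$,
\[
\Var Q\le\frac1{\delta n}\sum_{l=1}^n\omega(b_l)+O(C/n).
\]
\end{lemma}

\begin{proof}
We have $\omega(t)=\sum_k|\hat Q(k)|^2f_k(t)$, where $f_k(t)=|\e^{2\pi\mathrm ikt}-1|^2$. If $|k|>n3^n$, the mean of $f_k$ over $[0,1/(n3^n)]$ is at least $1$. If $\|k\alpha\|\ge N^{-1/2}$, the mean of $f_k(m\alpha)$ over $0\le m<\lceil N^{1/2}\rceil$ is at least $1$. So these frequencies contribute $O(C/n)$ to the variance. By (G4), any other $k\ne0$ lies outside $\mathcal K$, and then $\frac1n\sum_lf_k(b_l)\ge\delta$.
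\end{proof}

A \emph{test function} is a map $a:[0,\infty)\times[0,1)\to[0,1]$ that is a finite linear combination of indicators of rectangles in $[0,\tau)\times[0,1)$. Write $a_j(x)=a(j/N,\{3^n(x+j\alpha)\})$ and, for $A\subset\T$,
\[
Z_a(A)(x)=\prod_{j\ge0:\ x+j\alpha\in A}(1-a_j(x)),\qquad\Phi_n(a)=\int Z_a(\C_n)\,dx .
\]
The same formula defines $Z_{2a}(A)$, which takes values in $[-1,1]$. Note that
\begin{equation}\label{eq:translate}
Z_a(A+u)(x+u)=Z_a(A)(x)\qquad\text{for }u\in3^{-n}\mathbb Z .
\end{equation}

For $i<i'$, set
\[
B^\pm_{ii'}=\{y\in\C_n:\sigma_i(y)=\sigma_{i'}(y)=\pm1\},\qquad D_{ii'}=B^+_{ii'}+b_i+b_{i'} .
\]
We regard $D_{ii'}$ as a piece with shift $b_i+b_{i'}$. The sets $D_{ii'}$ are pairwise disjoint. Indeed, for $y'\in D_{ii'}$, the index $i'$ is the position of the last $1$ among the first $n$ digits of $y'$, and $i$ is the corresponding position for $y'-b_{i'}$.

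\begin{lemma}\label{lem:LLN}
Fix a test function $a$. Let $A_1,\dots,A_M$, with $M\le n$, be disjoint sets, each the union of one or two of the $D_{ii'}$. Let $|\xi_m|\le1$ and $Q=\frac1n\sum_m\xi_mZ_a(A_m)$. Then $\Var Q\to0$, uniformly in these choices.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:ergodic}. Each of the $O(N)$ non-trivial factors of $Z_a(A_m)$ is a step function of $x$ with $O(2^n)$ jumps, so $\omega(t)=O(3^n|t|)$. Replacing $x$ by $x+k\alpha$ changes $Z_a(A_m)$ only if the orbit lies in $A_m$ at one of $O(k)$ prescribed times, so $\omega(k\alpha)=O(k/N)$. It remains to show that $\frac1n\sum_l\omega(b_l)\to0$.

Split $A_m$ into $A_m^+(l)$ and $A^-_m(l)$ according to the $l$-th sign, and put $Q_l^\pm=\frac1n\sum_m\xi_mZ_{2a}(A_m^\pm(l))$. If $s_j$ denotes the $l$-th sign of the visit at time $j$, then
\[
Z_{2a}(A_m^\pm(l))=\prod_{j:\ x+j\alpha\in A_m}(1-a_j\mp a_js_j).
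\]
As a function of the $s_j$, this has average $Z_a(A_m)$. For $m\ne m'$, the sets $A_m$ and $A_{m'}$ are visited at different times, so the product of the two centred functions has average $0$. Corollary~\ref{cor:columns} gives
\[
\frac1n\sum_l\int\big(Z_{2a}(A_m^\pm(l))-Z_a(A_m)\big)\big(Z_{2a}(A_{m'}^\pm(l))-Z_a(A_{m'})\big)\,dx=o(1)
\]
uniformly. The diagonal terms $m=m'$ contribute $O(1/n)$, so $\frac1n\sum_l\|Q_l^\pm-Q\|_2^2\to0$.

On the other hand, $A_m^+(l)=A_m^-(l)+b_l$ unless $l$ is one of the at most four indices defining $A_m$. By \eqref{eq:translate}, $\frac1n\sum_l\|Q_l^+(\cdot+b_l)-Q_l^-\|_2^2=O(1/n)$. The triangle inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop:functional}
For every test function $a$, we have $\Phi_n(a/2)=\Phi_n(a/4)^2+o(1)$.
\end{proposition}

\begin{proof}
Let $\E$ denote averages in which $i,i_1,i_2$ range over $[1,n/2]$ and $i'$ ranges over $(n/2,n]$. We compute in two ways the quantity
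\[
\Sigma=\E_{i,i'}\int Z_a(B^-_{ii'})Z_a(B^+_{ii'})\,dx=\E_{i,i'}\int Z_a(B^+_{ii'})Z_a(D_{ii'})\,dx .
\]
The two expressions agree by \eqref{eq:translate}, with $u=b_i+b_{i'}$.

The first integrand is the product of $1-a_j(1+\sigma_i(y_j)\sigma_{i'}(y_j))/2$ over the visits to $\C_n$, where $y_j=x+j\alpha$. For fixed $i$, it is a function of column $i'$ with average $Z_{a/2}(\C_n)$. So Corollary~\ref{cor:columns} gives $\Sigma=\Phi_n(a/2)+o(1)$.

Let $c=\Phi_n(a/4)$ and $c_{ii'}=\int Z_a(B_{ii'}^+)=\int Z_a(D_{ii'})$. Put $B_i=\{y\in\C_n:\sigma_i(y)=1\}$ and $c_i=\int Z_{a/2}(B_i)$. As a function of column $i'$, $Z_a(B^+_{ii'})$ has average $Z_{a/2}(B_i)$. Corollary~\ref{cor:columns}, with the signs of $c_{ii'}-c_i$ as weights, gives $\E_{i'}|c_{ii'}-c_i|\to0$ uniformly in $i$. In the same way $\E_i|c_i-c|\to0$. Hence
\begin{equation}\label{eq:means}
\E_{i,i'}|c_{ii'}-c|\to0 .
\end{equation}

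Put $Y_{ii'}=Z_a(D_{ii'})-c$ and $\Gamma_{i_1i_2}=\E_{i'}Y_{i_1i'}Y_{i_2i'}$. We claim that
\begin{equation}\label{eq:quasi}
\int\E_{i_1,i_2}|\Gamma_{i_1i_2}|\,dx\to0 .
\end{equation}
For $i_1\ne i_2$ we have $Z_a(D_{i_1i'})Z_a(D_{i_2i'})=Z_a(D_{i_1i'}\cup D_{i_2i'})$. Expanding $\Gamma_{i_1i_2}$ and applying Lemma~\ref{lem:LLN} to each term gives $\Var\Gamma_{i_1i_2}\to0$ uniformly. To bound the means, fix $i_1$ and let $\xi_{i_2}$ be the sign of $\int\Gamma_{i_1i_2}$. By Lemma~\ref{lem:LLN} again,
\[
\E_{i_2}\Big|\int\Gamma_{i_1i_2}\Big|=\E_{i'}\int Y_{i_1i'}\,\E_{i_2}\xi_{i_2}Y_{i_2i'}\le\E_{i'}\big\|\E_{i_2}\xi_{i_2}Y_{i_2i'}\big\|_2\le\E_{i_2,i'}|c_{i_2i'}-c|+o(1).
\]
Together with \eqref{eq:means}, this proves \eqref{eq:quasi}.

Now fix $x$ with at most $K$ early visits to $\C_n$. We have
\[
Z_a(B^+_{ii'})=\prod_j\big(1-a_j\mathbf1_{\sigma_i(y_j)=1}\mathbf1_{\sigma_{i'}(y_j)=1}\big),
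\]
which is a sum of at most $2^K$ terms of the form $\chi(i)\chi'(i')$, with $|\chi|,|\chi'|\le1$. By Cauchy--Schwarz,
\[
\big|\E_{i,i'}\chi(i)\chi'(i')Y_{ii'}\big|^2\le\E_{i'}\big(\E_i\chi(i)Y_{ii'}\big)^2\le\E_{i_1,i_2}|\Gamma_{i_1i_2}| .
\]
The remaining $x$ have measure at most $(\tau+1)/K$. So \eqref{eq:quasi} implies $\E_{i,i'}\int Z_a(B^+_{ii'})Y_{ii'}\,dx\to0$. The second expression for $\Sigma$ is therefore $c\,\E_{i,i'}c_{ii'}+o(1)=c^2+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rotation}]
Let $\mathcal E$ be as in Proposition~\ref{prop:good} and let $\alpha\notin\mathcal E$.

(1) Let $S$ be the number of early visits to $\C_n$. By (G1), the number of visits in $\lfloor N\rfloor+1$ consecutive times has second moment at most $5(N+1)/N$. Hence $\int S^2$ is bounded. For a test function $a$ and $0<t\le1$ we have
\[
0\le Z_{ta}(\C_n)-1+t\sum_{j:\ x+j\alpha\in\C_n}a_j\le t^2S^2,
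\]
so $\Phi_n(ta)=1-t\iint a+O(t^2)+o(1)$. If $a\le1/2$, then $k$ applications of Proposition~\ref{prop:functional} give
\[
\Phi_n(a)=\Phi_n(2^{-k}a)^{2^k}+o(1)=\Big(1-2^{-k}\iint a+O(4^{-k})\Big)^{2^k}+o(1).
\]
Letting $n\to\infty$ and then $k\to\infty$, we get $\Phi_n(a)\to\exp(-\iint a)$.

Thus the joint generating function of the numbers of points in finitely many disjoint rectangles converges to that of independent Poisson variables, when all arguments lie in $[1/2,1]$. These numbers are tight, and a generating function is determined by its values on an open set. Since $\tau$ is arbitrary, (1) follows.

(2) Passing to a subsequence, we may assume that $\rho_n\to\rho$. Fix $L\in\mathbb N$ and let $B(\rho)$ be the $\rho3^{-L}$-neighbourhood of $\C_L$ in $[0,1)$. Up to finitely many points,
\[
U_n\cap\C_{n-L}=\{y\in\C_{n-L}:\{3^{n-L}y\}\in B(\rho_n)\},
\]
while $|U_n\setminus\C_{n-L}|\le2^{-L}|U_n|$. By (1) at level $n-L$, the number of visits to $U_n\cap\C_{n-L}$ before time $w_n$ converges to a Poisson law with mean in $[(1-2^{-L})\tau,\tau]$. It differs from the number of visits to $U_n$ with probability at most $2^{-L}\tau+o(1)$. Let $L\to\infty$.
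\end{proof}

\section{The appearance of clustering for exceptional rotations}\label{sec:exceptional}

\begin{proof}[Proof of Theorem~\ref{thm:exceptional}]
Fix $M\in\mathbb N$. Let $G_n$ be the set of $y\in\C_n$ such that $y+j\alpha\in\C_n$ for at least $M$ times $1\le j\le w_n$. An orbit that enters $G_n$ before time $w_n$ visits $\C_n$ at least $M$ times before time $2w_n$. By Markov's inequality,
\[
1-|\W_{w_n}(\C_n)|\le w_n|\C_n\setminus G_n|+2\tau/M .
\]
So it suffices to show, for every $M$, that $|G_n|/|\C_n|\to1$ along a subsequence.

(1) For each $q$ with $\|q\alpha\|<q^{-\kappa}$, take the least $n$ with $w_n\ge Mq$. Then $3^n=N^{\kappa_0}=O(q^{\kappa_0})$, so $M\|q\alpha\|=o(3^{-n})$. Every point of $\C_n$ at distance more than $M\|q\alpha\|$ from the endpoints of its component returns to $\C_n$ at the times $q,2q,\dots,Mq$.

(2) Let $n$ be a large power of $2$, and let $n/4<i\le0.3n$. Then $3^i\le w_n$ and
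\[
3^i\alpha\equiv b_{n/2-i}+b_{n-i}+O(3^{-1.7n})\pmod1 .
\]
Discard the points of $\C_n$ within $O(3^{-1.7n})$ of an endpoint of their component. Any other $y\in\C_n$ returns at time $3^i$ whenever its digits in positions $n/2-i$ and $n-i$ are both $0$. For $y$ uniform in $\C_n$, these conditions are independent and have probability $1/4$ each. Their number tends to infinity, so at least $M$ of them hold with probability tending to $1$.
\end{proof}

\end{document}
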